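\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\gD}{\Delta}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pt}[1]{\smallskip\noindent{\rm #1}}

\begin{document}
\title{The dilation of trees in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Bhatt and Ipsen from 1985 asserts that every binary tree with at most $2^n$ vertices can be mapped injectively to the $n$-cube so that adjacent vertices land at distance at most $2$. We prove this for all sufficiently large $n$. More generally, for fixed $\gD\ge3$ and large $n$, distance $\lceil\log_2\gD\rceil$ suffices for all trees of maximum degree at most $\gD$. This is best possible, except perhaps for $\gD\in\{5,9,17,\ldots\}$.
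\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n$ be the hypercube, that is, $\F_2^n$ with the Hamming distance. An \emph{embedding} of a tree $T$ in $Q_n$ is an injection $V(T)\to Q_n$, and its \emph{dilation} is the largest distance between the images of two adjacent vertices. Our question is how small the dilation can be when the cube has no vertices to spare.

(Dilation $1$ means that $T$ is a subgraph of the cube. We call a tree \emph{binary} if its maximum degree is at most $3$.)

The following conjecture is usually attributed to Bhatt and Ipsen \cite{BI}.

\begin{conjecture}\label{Conj}
Every binary tree with at most $2^n$ vertices has an embedding in $Q_n$ of dilation at most $2$.
\end{conjecture}

The $2$ cannot be lowered, since a spanning tree of the cube has color classes of equal size. Havel \cite{Havel} conjectured that for binary trees with $2^n$ vertices this is the only obstruction to dilation $1$, and Chen and Stallmann \cite{CS} showed that his conjecture implies Conjecture~\ref{Conj}. They also found embeddings in which the \emph{average} edge length is at most $2$.

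Bhatt, Chung, Leighton and Rosenberg \cite{BCLR} proved that binary trees can be embedded with bounded dilation. The best general bounds we know of are those of Monien and Sudborough \cite{MS}: dilation $5$ in the setting of Conjecture~\ref{Conj}, and dilation $3$ if the cube may be larger by a constant factor. Heun and Mayr gave a simpler construction with dilation $8$ \cite{HM1}, and their work on bounded treewidth \cite{HM2} gives dilation $3\log_2\gD+O(1)$ for trees of maximum degree $\gD$. Here we settle Conjecture~\ref{Conj} for all but finitely many $n$.

\begin{theorem}\label{T1}
There is an $n_0$ such that Conjecture~\ref{Conj} holds for all $n\ge n_0$.
\end{theorem}

\noindent
Our $n_0$ is very large, and the argument gives nothing for small $n$. Nor does it prove Havel's conjecture. It does, however, handle any fixed maximum degree.

\begin{theorem}\label{T2}
Fix $\gD\ge3$ and let $n$ be sufficiently large. Then every tree with $2^n$ vertices and maximum degree at most $\gD$ has an embedding in $Q_n$ of dilation at most $\lceil\log_2\gD\rceil$.
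\end{theorem}

\noindent
Theorem~\ref{T1} is the case $\gD=3$, since a smaller tree can be enlarged by attaching a path to a leaf. As for sharpness, a tree as in Theorem~\ref{T2} can have radius $n/\log_2(\gD-1)+O(1)$, and an embedding must reach the point antipodal to the image of its center. So for large $n$ some of these trees need dilation at least $\lceil\log_2(\gD-1)\rceil$. This matches Theorem~\ref{T2} unless $\gD-1$ is a power of $2$, and for $\gD=3$ sharpness was noted above.

The plan of the proof, given in Section~\ref{Proof}, resembles that in the work of Kahn, Lubetzky and Wormald \cite{KLW} on combs in random graphs. They do not look for the teeth of the comb directly. They sort the vertices into classes of exactly equal size, in three passes: a rough random assignment, a repair along a sparse forest of edges, and a completion by Hall's theorem. Only then are the matchings between the classes chosen. We sort the vertices of the tree. Our classes are balls of a Hamming code, and parallel balls are joined by perfect matchings. We decide which ball each vertex goes to by a random split, a repair along a matching, and a Hall-type flow theorem, and we choose positions inside the balls last.

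We use two older ideas. Recursive division of a tree along separators, with vertices near the cut placed early, is the method of \cite{BCLR,MS,HM1}. The alternative between many leaves and long bare paths is used as in Krivelevich \cite{Kriv}.

\section{Proof of Theorem~\ref{T2}}\label{Proof}

Fix $\gD$ and the tree $T$. Throughout, $n$ is large, $\log$ is the natural logarithm, and implied constants depend only on $\gD$. Set
\[
D=\lceil\log_2\gD\rceil\ge2,\qquad q=2^D\ge\gD,\qquad B=\log^2n,\qquad J=\lceil\log^4n\rceil,\qquad \eta=n^{-4}.
\]
Let $s=2^r$ satisfy $\log^3n\le s<2\log^3n$, and fix a positive integer $g=g(\gD)$ with
\begin{equation}\label{g}
(\gD-1)\Big(\frac{\gD-1}{q}\Big)^{g}\le\frac12 .
\end{equation}
Choose integers $k$ and $L$ with $s-1\le k<s-1+D$ and $n=k+DL$, and write $Q_n=\F_2^k\times\F_2^{DL}$.

Let $\varphi:\F_2^k\to\F_2^r$ be a linear map taking the unit vectors $e_1,\ldots,e_{s-1}$ bijectively to the nonzero vectors, and any other unit vectors to $(1,\ldots,1)$. Put $C=\ker\varphi$ and $S=\{0,e_1,\ldots,e_{s-1}\}$. Then $S$ meets each coset of $C$ once, so the \emph{boxes}
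\[
K(c,a)=(c+S)\times\{a\}\qquad(c\in C,\ a\in\F_2^{DL})
\]
partition $Q_n$ into sets of size $s$ and diameter $2$. We call $c$ the \emph{column} of the box, $a$ its \emph{address} and $(c,a)$ its \emph{center}.

The space $C$ has a basis $\gamma_1,\ldots,\gamma_{k-r}$ of vectors of weight $3$, each of the form
\begin{equation}\label{basis}
e_h+e_\alpha+e_\beta\quad\text{with }\alpha,\beta\le s-1 .
\end{equation}
(For each of the $k-r$ indices $h$ for which $\varphi(e_h)$ has weight at least $2$, write $\varphi(e_h)=\varphi(e_\alpha)+\varphi(e_\beta)$ with both summands of smaller weight. The resulting vectors form a triangular system.) Let $C_i$ be the span of $\gamma_1,\ldots,\gamma_i$.

The theorem reduces to the following statement.

\begin{claim}\label{claim}
There are a map $\kappa$ from $V(T)$ to the boxes, a set $Y\subseteq V(T)$, and an injection $\psi$ on $Y$ with $\psi(v)\in\kappa(v)$, for which the following hold. Call an edge $uv$ a \emph{link} if $\kappa(u)\ne\kappa(v)$ and $\{u,v\}\not\subseteq Y$.

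\pt{(a)} Each box is assigned exactly $s$ vertices, of which $O(B)$ are in $Y$ or on links.

\pt{(b)} If $u,v\in Y$ are adjacent, then $\psi(u)$ and $\psi(v)$ are at distance at most $2$.

\pt{(c)} The ends of a link are not in $Y$. Their boxes have the same column, and addresses at distance at most $D$.

\pt{(d)} Each component of the graph of links has $O(1)$ vertices, and these are assigned to distinct boxes.
\end{claim}

To see that this suffices, first place $Y$ according to $\psi$. Then take the components of the graph of links in turn. For each, choose a single $z\in S$, and place each of its vertices $v$ at $(c+z,a)$, where $\kappa(v)=K(c,a)$. By (a) and (d), only $O(B)=o(s)$ choices of $z$ would use an occupied point, so we can avoid them. Finally, put the other vertices at the unused points of their boxes in any order. Links now have length at most $D$, and all other edges have length at most $2$.

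\subsection{Algorithm}

Divide the $DL$ address coordinates into \emph{windows} $W_1,\ldots,W_L$ of size $D$, and let $\mu_i$ be the first unit vector of $W_i$. A \emph{node} of depth $t\in\{0,\ldots,L\}$ is a sequence $x=(w_1,\ldots,w_t)$ with $w_i\in\F_2^{W_i}$. For $t<L$, its $q$ \emph{children} are obtained by appending one entry, and its \emph{hub} is the child obtained by appending $(1,\ldots,1,0)$. The address of $x$ is
\[
p(x)=\sum_{i\le t}(w_i+\mu(w_i)),\qquad
\mu(w_i)=\begin{cases}\mu_{i+1}&\text{if $i<L$ and $w_i\ne(1,\ldots,1)$,}\\0&\text{otherwise.}\end{cases}
\]
(The terms $\mu(w_i)$ serve to keep different nodes at different addresses.) Write $[x]$ for the set of addresses agreeing with $p(x)$ on $W_1,\ldots,W_t$.

A \emph{station} is a pair $\sigma=(c,x)$ with $c\in C$ and $x$ a node. Its depth, children and hub are inherited from $x$, with $c$ unchanged. Its box is $K(c,p(x))$, and its \emph{cell} is the set of boxes $K(c,a)$ with $a\in[x]$. Let $t_0$ be the depth for which the number $A=q^{L-t_0}$ of boxes in a cell satisfies $n^{10}\le A<qn^{10}$.

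The algorithm has rounds $t=0,\ldots,L-1$. At the start of round $t$, each vertex of $T$ is either \emph{settled} at some station, where it stays, or \emph{waiting} at a station of depth $t$. Initially one vertex is settled at $(0,\emptyset)$ and all others wait there. Between operations we always have:
\begin{equation}\label{inv}
\text{every neighbor of a vertex waiting at $\sigma$ is waiting or settled at $\sigma$.}
\end{equation}

Let $U$ be the set of vertices waiting at a station, or a union of components of the forest they induce. If $T[U]$ has $f$ components and $e(U)$ edges join $U$ to settled vertices, define the \emph{potential}
\[
\Phi(U)=(\gD+1)e(U)-\gD f .
\]

Now let $U$ be the whole set waiting at $\sigma$. A \emph{piece} at $\sigma$ is a nonempty connected set $X\subseteq U$ such that at most two edges leave $X$, these edges are disjoint, and their outer ends are in $U$. A piece has \emph{order} $y$ if $y/(4\gD)\le|X|\le y$. To \emph{move} $X$ to another station $\sigma'$, settle the outer ends of these edges at $\sigma$ and their inner ends at $\sigma'$, and let the rest of $X$ wait at $\sigma'$. This preserves \eqref{inv}. Put $\ell(U)=|U|/(4\gD^4B)$.

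Round $t$ consists of the next four steps, carried out at the stations of depth $t$ that have waiting vertices. That they can be carried out is shown in Section~\ref{Analysis}.

\step{Spreading:}
This is done only if $t=g((i-1)J+j)$ with $1\le i\le k-r$ and $0\le j<J$. For each $c\in C_{i-1}$ and each node $x$ of depth $t$, let $U$ and $U^*$ be the sets waiting at $(c,x)$ and $(c+\gamma_i,x)$, of sizes $m$ and $m^*$. If $m-m^*\ge\eta(m+m^*)$, move one piece of order $\min\{(m-m^*)/2,\ell(U)\}$ from the first station to the second. The edges leaving this piece are called \emph{bridges}.

\step{Pause:}
This is done only if $g\mid t$ or $t=L-1$. At each station, settle those waiting vertices that have a settled neighbor at the beginning of this step.

\step{Rough split:}
Let $U$ be the set waiting at $\sigma$ and $m=|U|$. Settle $O(B)$ of its vertices at $\sigma$, and divide the remaining set $U'$ into $q$ classes, each a union of components of $T[U']$, so that:

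\pt{(i)} no vertex of $U'$ has two settled neighbors, and no settled vertex has two neighbors in the same class;

\pt{(ii)} each class has $m/q+O(mB^{-1/5})$ vertices and potential at most $\Phi(U)/q+o(B)$.

\smallskip\noindent
Hand one class to each child of $\sigma$. The vertices of the class that are adjacent to a vertex settled at $\sigma$ are settled at the child, and the others wait there. The resulting edges from $\sigma$ to its children are called \emph{descending}.

\step{Repair phase:}
Each child of $\sigma$ has an integer \emph{target}, and the targets sum to $|U'|$. For $t<t_0$ the targets are as equal as possible and we set $\tau=\eta m$. For $t\ge t_0$ they are specified below and we set $\tau=0$.

Consider in turn each child other than the hub. If the number of vertices it holds (settled or waiting) is its target plus $h$, transfer $\max\{h,0\}+2$ vertices from it to the hub, and $\max\{-h,0\}+2$ vertices from the hub to it.

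A transfer is made as follows. While the number $u$ of vertices still to be sent exceeds $\max\{16\gD,\tau\}$, move a piece of order $\min\{u/2,\ell(V)\}$, where $V$ is the set then waiting at the sender. If $\tau>0$, stop there. If $\tau=0$, send exactly the remaining $u$ vertices, using at most $u$ further pieces. Edges leaving pieces moved in this phase are called \emph{repair edges}.

\step{Filling in:}
It remains to say how the last rounds produce exact sizes. The \emph{load} of a cell of the current depth is the number of vertices waiting at its station, plus the number settled at stations whose boxes lie in the cell.

Call $\gamma_1,\ldots,\gamma_{k-r}$ and the unit vectors of $W_1,\ldots,W_{t_0}$ \emph{directions}. At the start of round $t_0$ we choose disjoint pairs of boxes $(K,K+\gamma)$, with each $\gamma$ a direction, using no box of a station of depth less than $t_0$. In such a pair, $K$ gets \emph{quota} $s+1$ and $K+\gamma$ gets quota $s-1$. All other boxes get quota $s$. The pairs are chosen so that
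\begin{equation}\label{quota}
\text{the load of each cell is the sum of the quotas of its boxes.}
\end{equation}
In rounds $t\ge t_0$, the target of a child is the total quota of its cell, less the number of vertices settled at stations of depth at most $t$ whose boxes lie in that cell. Thus \eqref{quota} passes from each depth to the next.

After the last round, let $\kappa(v)$ be the box of the station at which $v$ is settled or waiting. Then, for each chosen pair $(K,K+\gamma)$, pick a waiting vertex $v$ assigned to $K$ that has degree at most $2$ and no settled neighbor, and change $\kappa(v)$ to $K+\gamma$. We call this an \emph{exchange}.

\subsection{Analysis}\label{Analysis}

We have to show that the algorithm can be run to the end and that its output gives Claim~\ref{claim}. We begin with the addresses.

\begin{proposition}\label{addr}
\pt{(a)} If $x$ has depth less than $L$, the sets $[y]$, for $y$ a child of $x$, partition $[x]$. The children have distinct addresses, each within distance $D$ of $p(x)$ and of the address of the hub.

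\pt{(b)} Distinct nodes of depth less than $L$ have distinct addresses.

\pt{(c)} For each node $y$, at most one node of smaller depth has its address in $[y]$.
\end{proposition}

\begin{proof}
(a) If $x$ has depth $t$, the addresses of its children agree with $p(x)$ on $W_1,\ldots,W_t$ and take each of the $q$ possible values on $W_{t+1}$. Each $w_i+\mu(w_i)$ has weight at most $D$. The hub differs from the all-ones child in at most $2\le D$ coordinates, and from any other child only inside $W_{t+1}$.

(b) Suppose $p(x)=p(y)$, where $x\ne y$ have depths $t\le t'<L$. By (a), $y=(w_1,\ldots,w_{t'})$ is a proper descendant of $x$, so $\sum_{t<i\le t'}(w_i+\mu(w_i))=0$. Reading this window by window gives $w_{t+1}=0$ and then $w_i=\mu_i$ for $t+1<i\le t'$. (Here we use that neither $0$ nor $\mu_i$ is all ones, as $D\ge2$.) But then the sum is $\mu_{t'+1}\ne0$.

(c) If $y$ has depth $t$, the addresses of nodes of smaller depth vanish outside $W_1,\ldots,W_t$. Only one member of $[y]$ does so, and (b) applies.
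\end{proof}

Next we consider the potential. It is additive over components. Since $T$ is connected, each waiting component has a settled neighbor, so
\[
e(U)\le\Phi(U)\le(\gD+1)e(U).
\]
Suppose we settle a vertex with $j$ waiting and $h$ settled neighbors, where $j+h\le\gD$. Then $e(U)$ changes by $j-h$ and the number of components by $j-1$. So $\Phi$ changes by
\begin{equation}\label{pot}
j+\gD-(\gD+1)h\ \le\ \begin{cases}2\gD&\text{if }h=0,\\ \gD-2&\text{if }h=1,\\-4&\text{if }h\ge2.\end{cases}
\end{equation}
This has two consequences. Settling all vertices of $U$ that have a settled neighbor settles at most $\Phi(U)$ vertices and leaves potential at most $(\gD-1)\Phi(U)$. Moving a piece settles at most four vertices and adds $O(1)$ to the potential at each of the two stations.

\begin{lemma}\label{pieces}
Suppose the set $U$ waiting at a station has $|U|\ge s/2$ and $\Phi(U)\le\gD^3B$.

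\pt{(a)} There is a piece of order $y$ for every real $y$ with $8\gD\le y\le\ell(U)$.

\pt{(b)} For every integer $u$ with $2\le u\le16\gD$, exactly $u$ vertices can be sent by moving at most $u$ pieces.
\end{lemma}

\begin{proof}
Let $R_0$ be the set of vertices of $U$ with a settled neighbor, and $H$ the union of the paths of $T[U]$ with both ends in $R_0$. Let $R$ consist of $R_0$ and the vertices of degree at least $3$ in $H$. Then $|R|\le2|R_0|\le2\gD^3B$, and $T[U]-R$ has at most $\gD|R|$ components. So one of them, $Z$, has at least $\ell(U)$ vertices. Note that $\ell(U)\to\infty$.

Every edge leaving $Z$ ends in $R\subseteq U$. There are at most two such edges, since the paths between the outer ends of three would meet at a vertex of $Z$ having degree at least $3$ in $H$. Also, as $T$ is a tree, the edges leaving any connected set have distinct outer ends.

(a) Let $P$ be the path in $Z$ joining the inner ends of the edges leaving $Z$; it may be a single vertex. Call the components of $Z-P$ branches, and root each at its vertex adjacent to $P$. If some branch has at least $y/(4\gD)$ vertices, take a minimal subtree of it that consists of a vertex with all its descendants and has that many vertices. It has at most $1+y/4\le y$ vertices, and just one edge leaves it.

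Otherwise, each vertex of $P$ together with its branches has fewer than $1+y/4<y/2$ vertices. Take the shortest initial segment of $P$ that, with its branches, has at least $y/2$ vertices. This set has at most $y$ vertices. The segment has at least two vertices, so the two edges leaving the set are disjoint.

(b) If $Z$ contains $\gD u$ leaves of $T$, then $u$ of them have distinct neighbors, and we move these one at a time. If not, $T[Z]$ has $O(1)$ leaves, so all but $O(1)$ vertices of $Z$ have degree $2$ in $T$. Then $Z$ contains a path of $u$ such vertices, and this path is a piece because $u\ge2$.
\end{proof}

\begin{lemma}\label{split}
Suppose the set $U$ waiting at $\sigma$ has size $m\ge0.9qs$ and $\Phi(U)\le\gD^2B$. Then the rough split can be carried out. Suppose also that each target is $(1+O(B^{-1/5}))m/q$, and that either $\tau=\eta m$ and $m\ge n^{10}$, or $\tau=0$ and $m\le n^{11}$. Then the repair phase can be carried out. Afterwards each child holds a number of vertices within $2q\tau$ of its target, $O(B)$ of these are settled, and its potential is at most
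\[
\frac{\gD-1}{q}\,\Phi(U)+o(B).
\]
\end{lemma}

\begin{proof}
Let $F$ be the forest formed by the edges of $T$ that meet $U$. Give its vertices in $U$ weight $\sqrt B/m$ and its settled vertices weight $1/\sqrt B$. Each weight is at most $1$, and the total is $O(\sqrt B)$. Root the components of $F$. As long as some component weighs more than $\gD+1$, cut off from it a minimal subtree, consisting of a vertex and its descendants, of weight more than $1$. Such a subtree weighs at most $\gD+1$. We therefore stop after cutting $O(\sqrt B)$ edges.

Settle at $\sigma$ the waiting ends of the cut edges. Let $U_1,U_2,\ldots$ be the sets of vertices still waiting in the different components of the cut forest. Each $U_i$ is a union of waiting components, and no settled vertex has neighbors in two of these sets. By the choice of weights and \eqref{pot},
\begin{equation}\label{groups}
|U_i|=O(m/\sqrt B),\qquad\Phi(U_i)=O(\sqrt B),\qquad\sum_i\Phi(U_i)\le\Phi(U)+O(\sqrt B).
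\end{equation}
Next, while some waiting vertex has two settled neighbors, settle it and delete it from its $U_i$. By \eqref{pot} each such step lowers the potential by at least $4$. So there are $O(B)$ steps, and \eqref{groups} persists. What remains is $U'$.

Color the components of $T[U']$ with the elements of $\mathbb Z_q$ so that components adjacent to a common settled vertex get different colors. This can be done greedily, working outward from a root, because the incidences between components and settled vertices form a forest in which settled vertices have degree at most $\gD\le q$. For each $i$ independently, add a uniformly random element of $\mathbb Z_q$ to all the colors in $U_i$. The color classes satisfy (i) whatever the outcome, since a settled vertex has at most one neighbor in each component.

The size of a class has mean $|U'|/q=m/q-O(B)$ and variance at most $\sum|U_i|^2=O(m^2/\sqrt B)$. Its potential has mean at most $\Phi(U)/q+O(\sqrt B)$ and variance at most $\sum\Phi(U_i)^2=O(B^{3/2})$. By Chebyshev's inequality, with probability $1-O(B^{-1/10})$ all sizes are within $mB^{-1/5}$ of their means and all potentials within $B^{4/5}$ of theirs. As $m\ge s\ge B^{3/2}$, such an outcome satisfies (ii). When the classes are handed down, each child acquires $O(B)$ settled vertices and potential at most $(\gD-1)\Phi(U)/q+o(B)$.

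The repair phase consists of $2(q-1)$ transfers, each of at least $2$ and at most $O(mB^{-1/5})$ vertices. As long as only $o(B)$ pieces have been moved, every child has at least $m/q-o(m)\ge s/2$ waiting vertices and potential at most $\gD^3B$. So Lemma~\ref{pieces}(a) supplies the next piece.

A piece of order $\ell(V)$ has $\Omega(m/B)$ vertices, so $O(B^{4/5})$ of these are used. A piece of order $u/2$ multiplies $u$ by at most $1-1/(8\gD)$, so under either hypothesis on $\tau$ we use $O(\log n)$ of these. Thus the number of pieces is indeed $o(B)$. No piece has more than $u/2$ vertices, so we always have $u\ge2$, and if $\tau=0$ then Lemma~\ref{pieces}(b) finishes the transfer. Each transfer falls short by at most $\tau$, and the moves add $o(B)$ to the potentials.
\end{proof}

We now show, by induction on the round, that the hypotheses of these lemmas hold whenever they are needed.

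\step{Potentials.}
Suppose all potentials are at most $B$ at the start of a round $t$ with $g\mid t$, as is true for $t=0$. After spreading and the pause they are at most $(\gD-1)B+O(1)$. By Lemma~\ref{split} they are at most $\gD B$ during the following $g$ splits, and by \eqref{g} they are at most $B/2+o(B)\le B$ after them. The one possible extra pause, in round $L-1$, leaves them below $\gD^2B$. So Lemmas~\ref{pieces} and~\ref{split} always have the potential bounds they require. It also follows that
\begin{equation}\label{few}
\text{$O(B)$ vertices are ever settled at any one station.}
\end{equation}

\step{Sizes before round $t_0$.}
Spreading ends by round $g(k-r)J=O(\log^7n)$, well before $t_0=L-O(\log n)$. As long as all nonempty waiting sets have size at least $n^{10}$, the settled vertices are negligible: by \eqref{few} and Lemma~\ref{split}, a pause multiplies the size of a waiting set by $1+O(\eta)$, and a split with its repair multiplies it by $(1+O(\eta))/q$.

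Fix $i$ and consider the $J$ periods of $g$ rounds in which direction $\gamma_i$ is used. At their start, only columns in $C_{i-1}$ have waiting vertices. Follow a pair of stations $(c,x)$, $(c+\gamma_i,x)$ down any sequence of children, and put $\rho=(m-m^*)/(m+m^*)$. Initially $\rho=1$. In each period $m+m^*$ is multiplied by $(1+O(\eta))q^{-g}$.

If $\rho\ge\eta$ at the start of a period, we move at least $\Omega((m-m^*)/B)$ and at most $(m-m^*)/2$ vertices. This multiplies $\rho$ by a number in $[0,1-b/B]$, for some constant $b>0$. All other changes during the period, including the settling of the ends of bridges, alter $\rho$ by $O(\eta)$. So after $j$ periods
\[
-O(j\eta)\le\rho\le(1-b/B)^j+O(j\eta).
\]
In particular $m=\Omega(m+m^*)$ throughout, and $m^*=\Omega((m+m^*)/B)$ from the first move on. Hence all nonempty waiting sets have size at least $2^{n/2}$ during spreading. After $J$ periods $|\rho|=O(J\eta)$, so $m$ and $m^*$ are each $(\frac12+O(J\eta))(m+m^*)$.

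There are fewer than $n$ rounds, and $(k-r)J\le n$. Therefore, from the end of spreading until the start of round $t_0$, every station of the current depth $t$, in every column, has
\begin{equation}\label{size}
(1+O(n\eta))\,2^{n-(k-r)}q^{-t}=(1+O(n\eta))\,sq^{L-t}
\end{equation}
waiting vertices. This is at least $n^{10}$, as required.

\step{Quotas.}
By Proposition~\ref{addr}(c) and \eqref{few}, the load of a cell exceeds the size of its waiting set by $O(B)$. So by \eqref{size}, at the start of round $t_0$ each load is $sA+\delta$, where $|\delta|\le E$ for some integer $E=O(n^{-3}sA)$. The numbers $\delta$ are integers with sum $0$.

Join two cells of depth $t_0$ if one is the translate of the other by a direction. The resulting graph is a hypercube of dimension less than $n$. We use two standard facts.

\pt{(1)} If $\mathcal A$ is a set of vertices of a hypercube, at least $\min\{|\mathcal A|,|\mathcal A^c|\}$ edges leave $\mathcal A$ (see \cite{Harper}).

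\pt{(2)} Suppose the vertices of a graph carry integers $\delta$ with sum $0$, and each vertex set has total $\delta$ at most $E$ times the number of edges leaving it. Then there is an integer flow, of value at most $E$ on each edge, whose net outflow at each vertex is its $\delta$. This is Gale's extension of Hall's theorem \cite{Gale}.

\smallskip\noindent
The total $\delta$ of a set $\mathcal A$ of cells is at most $E\min\{|\mathcal A|,|\mathcal A^c|\}$, so (1) and (2) give such a flow on the cells. For each unit of flow from a cell to its translate by $\gamma$, choose a pair $(K,K+\gamma)$ with $K$ in the first cell. A cell takes part in at most $nE=o(A)$ pairs, and by Proposition~\ref{addr}(c) at most one of its boxes is forbidden. So the pairs can be chosen greedily to be disjoint. This gives \eqref{quota} at depth $t_0$.

\step{Sizes from round $t_0$ on.}
Suppose \eqref{quota} holds at depth $t$, where $t_0\le t<L$. It is unaffected by a pause. All quotas are $s+O(1)$, so a waiting set has size $m=(1+O(B/s))sq^{L-t}$, which lies between $0.9qs$ and $n^{11}$. By Proposition~\ref{addr}(c) and \eqref{few}, the targets of the children are $(1+O(B/s))m/q$. They sum to $|U'|$ by \eqref{quota}. Since $B/s\le B^{-1/2}$, Lemma~\ref{split} applies with $\tau=0$ and meets the targets exactly. So \eqref{quota} holds at depth $t+1$.

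At depth $L$ a cell is a single box, so before the exchanges each box is assigned exactly its quota. Its waiting vertices number $s-O(B)$ and induce a forest. At least a third of them have degree at most $2$ in this forest, and only $O(B)$ have a settled neighbor. So the exchanges can be made, and the algorithm runs to the end.

\begin{proof}[Proof of Claim~\ref{claim}]
Let $Y$ consist of the ends of the bridges, together with the exchanged vertices and their neighbors. We first define $\psi$.

A station takes part in at most one spreading move. By Proposition~\ref{addr}(b), then, a box contains ends of bridges from at most one move. Suppose a move from $(c,x)$ in direction $\gamma=e_h+e_\alpha+e_\beta$, as in \eqref{basis}, creates bridges $u_1v_1$ and possibly $u_2v_2$, with the $u$'s at the sender. Place $u_1,v_1,u_2,v_2$ at address $p(x)$, with first coordinates
\[
c+e_\alpha,\qquad c+\gamma+e_\beta,\qquad c+e_\beta,\qquad c+\gamma+e_\alpha
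\]
respectively. These points lie in the correct boxes, and each bridge has length $1$.

For an exchange of $v$ from $K=K(c,a)$ to $K+\gamma$, place $v$ at the center of $K+\gamma$. Its one or two neighbors are assigned to $K$, by \eqref{inv}. Place them at $(c+e_\alpha,a)$ and $(c+e_\beta,a)$, where $\alpha,\beta$ are as in \eqref{basis} if $\gamma$ is one of the $\gamma_i$, and $\alpha=1$, $\beta=2$ otherwise. In both cases these points are at distance $2$ from $\psi(v)$. The boxes used in exchanges are distinct and contain no ends of bridges, so $\psi$ is injective.

By \eqref{inv}, an edge whose ends are assigned to different boxes is a bridge, an edge at an exchanged vertex, a descending edge or a repair edge. Edges of the first two kinds lie inside $Y$ and have just been given length at most $2$. No edge of the last two kinds meets $Y$. Indeed, the vertices involved in exchanges were never settled. An end of a bridge was waiting until the bridge was created, and the pause that follows immediately settles all its remaining waiting neighbors at its own station.

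Since boxes have diameter $2$, this proves (b). It also shows that every link is a descending or repair edge, so (c) follows from Proposition~\ref{addr}(a). After the exchanges every box is assigned $s$ vertices. Each box belongs to at most two stations, by Proposition~\ref{addr}(b) and (a), and the ends of links and bridges are settled. So \eqref{few} gives (a).

For (d), let $G$ be the graph of descending and repair edges. Call an edge of $G$ the \emph{entry} of a vertex $v$ if it is a repair edge at $v$, or a descending edge with lower end $v$. An entry of $v$ is created at the moment $v$ is settled. By (i) and the definition of a piece, $v$ has at most one entry. By (i) again, the descending edges with upper end $v$ go to distinct children of its station. So a component of $G$ is either a tree hanging down from one vertex, or two such trees whose roots are at sibling stations and are joined by a repair edge. In either case its vertices are settled at distinct stations of a single column.

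If round $t$ has a pause, then no vertex settled at depth $t$ has both an entry and an edge descending from it. This is because a vertex with an entry is settled before the pause, and has no waiting neighbors after it. Hence a component of $G$ meets at most $g+1$ consecutive depths, and has at most $2(g+1)q^g=O(1)$ vertices.

If the component has no vertex at depth $L$, its boxes are distinct by Proposition~\ref{addr}(b). Otherwise, because of the pause in round $L-1$, it is a single vertex, a single repair edge, or a star of descending edges. Its vertices at depth $L$ then lie in distinct boxes by Proposition~\ref{addr}(a). The center of a star may share a box with one of its leaves, but in that case the edge between them is not a link. This proves (d).
\end{proof}

\end{document}
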